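\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\nxt}{\texttt{next}}
\newcommand{\lst}{\texttt{last}}
\newcommand{\seen}{\texttt{seen}}
\newcommand{\Todo}{\texttt{todo}}
\newcommand{\Fresh}{\texttt{fresh}}

\title{\bfseries\boldmath Two-Pass Hierholzer:\\
Eulerian Cycles in $\Oh(m)$ Time and $\Oh(n\lg(2m/n))$ Bits,\\
with a Matching Read-$k$ Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an Eulerian cycle of a directed multigraph with $n$ vertices and $m$ edges can be written out in $\Oh(m)$ time with $\Oh(n\lg(2m/n))$ bits of working memory. The best previous bound for linear time, due to Ismaili Alaoui, Plump, and Wild, is $\Oh(n\lg m)$ bits. Unlike their algorithm, ours needs no access to incoming edges, and it reads each adjacency entry only twice.

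We also prove that the new bound is optimal among deterministic algorithms that read each entry $\Oh(1)$ times, in the sense of syntactic read-$k$ branching programs. If the output must identify each edge, $\Omega(n\lg(m/n))$ bits are necessary at every sufficiently large density, even when incoming edges are available. If only outgoing edges are available, this bound also holds for writing just the sequence of vertices, for $m\le n^{2-\varepsilon}$.
\end{abstract}

\section{Introduction.}

A closed walk that uses each edge of a graph once is an \emph{Eulerian cycle}. Hierholzer's method of 1873~\cite{Hie73} finds one in linear time, but its textbook implementations keep a word of data for every edge. How much of this memory is needed if the graph is read-only and the cycle is sent, in order, to a write-only stream?

Ismaili Alaoui, Plump, and Wild~\cite{IPW26} showed that $\Oh(n\lg m)$ bits suffice for directed multigraphs, still in $\Oh(m)$ time, provided that both the outgoing and the incoming edges of each vertex can be accessed. We are aware of no later improvement for directed graphs, and of no nontrivial lower bound in this model.

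We improve their theorem in two respects (Theorem~\ref{t:upper}): incoming edges are no longer required, and the working memory drops to
\[
  \Oh\Bigl(\sum_{v}\lg\bigl(1+d^+(v)\bigr)\Bigr)
  \;\subseteq\;\Oh\bigl(n\lg(2m/n)\bigr)
\]
bits, where $d^+$ is the out-degree and $\lg=\log_2$. This is $\Oh(n)$ bits for bounded average degree and $\Oh(n\lg\lg n)$ bits for polylogarithmic average degree. It is $o(n\lg m)$ whenever $m=n^{1+o(1)}$.

For regular graphs with $m\ge n^{1+\varepsilon}$, the old and new bounds have the same order, and one might hope to reach $\Oh(n)$ bits there too. Our second result, which is the harder one to prove, rules this out for a large class of algorithms (Theorem~\ref{t:lower}). An algorithm that by design reads each adjacency entry $\Oh(1)$ times, in any adaptive order and with unlimited time, needs $\Omega(n\lg(m/n))$ bits to do what ours does. The class contains every algorithm that moves a constant number of forward cursors through each adjacency array. Within it, the space complexity of our problem is therefore $\Theta(n\lg(m/n))$ once $n$ and $m/n$ exceed a constant.

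\subsection{Our Idea.}

As in~\cite{IPW26}, each vertex other than the start reserves one outgoing edge for its final departure. By a classical result of van Aardenne-Ehrenfest and de Bruijn~\cite{AB51}, this yields an Eulerian cycle whenever the reserved edges form a tree directed towards the start. Such a tree is usually found by searching backwards. We find it in a silent forward run of Hierholzer's algorithm: each vertex reserves its last exit \emph{within the closed trail that discovered it}. A vertex then needs only two positions in its own adjacency array and $\Oh(1)$ further bits.

For the lower bound, we cut a computation into a constant number of pieces and find several groups of pieces, each with array entries that no other piece reads. If memory is small, we can redirect the private edges of one group to create a degree imbalance $t$, and those of another to create $-t$, without changing the memory at any cut. The two groups must then trade edges in order to keep writing walks. We arrange that each group has many possible partners and cannot tell which of them is involved. It must therefore make the same trade with all of them, and the graph has too few copies of any edge for that.

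\subsection{Related Work.}

For undirected graphs, linear time is achieved with $\Oh(n+m)$ bits by Hagerup, Kammer, and Laudahn~\cite{HKL19}, and with $\Oh(n\lg m)$ bits by Grigorescu, Ismaili Alaoui, Nakajima, Shirazi Mofrad, and Wild~\cite{GIN26}. The latter method relies on a sparse spanning circuit, which a directed graph need not have. The streaming algorithm of Glazik, Schiemann, and Srivastav~\cite{GSS23} uses $\Oh(n\lg n)$ bits, but does not write the cycle in order.

Our data structures are known. Storing array positions in fields of variable length is standard in space-efficient depth-first search~\cite{BCRS18,Hag18}; see also~\cite{HKL19}. Our work lists are a simple kind of choice dictionary~\cite{HK16}.

The read-$k$ model and the way we cut a computation into pieces are due to Borodin, Razborov, and Smolensky~\cite{BRS93}; see also Okol'nishnikova~\cite{Oko93}. Isolating variables that are private to disjoint groups of pieces is also an established technique~\cite{AM88,BJS01}. What we add are the counting and trading arguments of Lemmata~\ref{l:twins} and~\ref{l:trade}. They deal with two features of our problem: all degrees are known in advance, and there are many correct outputs.

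\subsection{Outline.}

Section~\ref{s:prelim} fixes the model. Section~\ref{s:algorithm} describes \textsc{Two-Pass-Hierholzer}, and Section~\ref{s:analysis} analyses it. The lower bound is proved in Section~\ref{s:lower}.

\section{Preliminaries.}
\label{s:prelim}

Let $[n]=\{1,\dots,n\}$. The input is a directed multigraph $G$ on the vertex set $[n]$ with $m\ge1$ edges, possibly including loops. We assume that $G$ is \emph{Eulerian}: it is strongly connected and \emph{balanced}, meaning that in- and out-degree agree at each vertex. In particular, $m\ge n$. A \emph{trail} is a walk that repeats no edge.

The edges leaving $v$ are numbered by \emph{ports} $i\in[d^+(v)]$, and $\Gamma^+(v,i)$ is the head of the edge at port~$i$. These entries, in arbitrary order, form the \emph{out-array} of $v$. Reading one of them is a \emph{probe}. Probes and degree queries take constant time, as do the usual arithmetic and bitwise operations on words of $\Theta(\lg 2m)$ bits. The model of~\cite{IPW26} also provides \emph{in-arrays}, which list the tails of the edges entering each vertex.

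\begin{definition}[Output formats]
An algorithm writes one \emph{record} per edge, in the order of the cycle. The record of the edge from $u$ to $v$ at port $i$ is $(u,i,v)$ in \emph{port format} and $(u,v)$ in \emph{pair format}.
\end{definition}

Port format distinguishes parallel edges. Pair format, used in~\cite{IPW26}, is obtained from it by dropping the port. We measure space in terms of
\[
  \Lambda=\sum_{v\in[n]}\ell(v),\qquad\text{where }\ell(v)=\lfloor\lg d^+(v)\rfloor+1 .
\]
We have $\ell(v)\le d^+(v)$ and $m+1\le\prod_v(1+d^+(v))\le2^\Lambda$. Together with the concavity of $\lg$, this gives
\begin{equation}\label{e:lambda}
  \max\{n,\ \lg(m+1)\}\;\le\;\Lambda\;\le\;\min\{m,\ n\lg(2m/n)\}.
\end{equation}

\section{Two-Pass Implementation of Hierholzer's Algorithm.}
\label{s:algorithm}

\subsection{Conceptual Algorithm.}

Fix a start vertex $v_0$, which is initially the only \emph{discovered} vertex. The first pass writes nothing and proceeds in \emph{rounds}. A round picks a discovered vertex that has not been picked before, and follows unused outgoing edges from there until it is stuck. Every vertex that was reached for the first time in this round is now discovered, and \emph{reserves} the edge along which the round last left it. The pass ends when all discovered vertices have been picked.

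The second pass regards all edges as unused again and walks from $v_0$ until it is stuck, writing each edge it takes. It leaves a vertex along the reserved edge only when no other unused edge remains there.

For an example, take the six-vertex graph from~\cite[Figure~1]{IPW26}, with out-arrays $(2)$, $(5,3)$, $(4)$, $(5)$, $(6,2)$, $(1)$ and $v_0=1$. The first round walks $1,2,5,6,1$ and reserves $2\to5$, $5\to6$, and $6\to1$. A round from vertex $2$ walks $2,3,4,5,2$ and reserves $3\to4$ and $4\to5$. All other rounds are empty. The second pass walks $1,2,3,4,5,2,5,6,1$.

\subsection{Space-Efficient Implementation.}

In Algorithm~\ref{a:main}, $\nxt[v]$ counts the departures from $v$ in the current pass, and $\lst[v]$ is the port of the reserved edge. The second pass takes the ports of $v$ cyclically, starting just after $\lst[v]$, so the reserved edge comes last.

\begin{algorithm}[tbh]
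\caption{\textsc{Two-Pass-Hierholzer}}\label{a:main}
\textbf{Input:} The out-arrays of an Eulerian directed multigraph, and a vertex $v_0$.\\
\textbf{Output:} An Eulerian cycle in port format.
\begin{algorithmic}[1]
\State set all entries of $\nxt$, $\lst$, and $\seen$ to $0$
\State $\seen[v_0]\gets1$;\quad $\Todo\gets\{v_0\}$;\quad $\Fresh\gets\emptyset$
\While{$\Todo\ne\emptyset$} \Comment{First pass: one round per iteration.}
  \State extract some vertex $u$ from $\Todo$
  \While{$\nxt[u]<d^+(u)$}
    \State $\nxt[u]\gets\nxt[u]+1$;\quad $u\gets\Gamma^+(u,\nxt[u])$
    \If{$\seen[u]=0$}
      \State $\seen[u]\gets1$;\quad insert $u$ into $\Fresh$
    \EndIf
  \EndWhile
  \While{$\Fresh\ne\emptyset$}
    \State extract some vertex $v$ from $\Fresh$
    \State $\lst[v]\gets\nxt[v]$;\quad insert $v$ into $\Todo$
  \EndWhile
\EndWhile
\State set all entries of $\nxt$ to $0$;\quad $u\gets v_0$
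\While{$\nxt[u]<d^+(u)$} \Comment{Second pass.}
  \State $\nxt[u]\gets\nxt[u]+1$;\quad $i\gets\lst[u]+\nxt[u]$
  \If{$i>d^+(u)$}
    \State $i\gets i-d^+(u)$
  \EndIf
  \State $v\gets\Gamma^+(u,i)$;\quad \textsc{Write}$(u,i,v)$;\quad $u\gets v$
\EndWhile
\end{algorithmic}
\end{algorithm}

The arrays and sets are stored with the following two standard structures.

\begin{lemma}\label{l:arrays}
An array with one entry in $\{0,\dots,d^+(v)\}$ for each vertex $v$ can be initialised in $\Oh(\Lambda)$ time and then accessed in constant time, using $\Oh(\Lambda)$ bits throughout.
\end{lemma}
\begin{proof}
Concatenate fields of $\ell(1),\dots,\ell(n)$ bits. In a second string of $\Lambda$ bits, mark the first position of each field with a one. The field of $v$ then starts at the position of the $v$th one. By Baumann and Hagerup~\cite[Theorem~1]{BH17}, an index that answers such \emph{select} queries in constant time can be built for any $\Lambda$-bit string within $\Oh(\Lambda)$ time and $\Oh(\Lambda)$ bits. Each field occupies $\Oh(1)$ words, so shifts and masks read or update it in constant time.
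\end{proof}

\begin{lemma}\label{l:sets}
After $\Oh(n)$ time for initialisation, a subset of $[n]$ can be maintained in $\Oh(n)$ bits so that insertion, testing for emptiness, and extracting some element take constant time.
\end{lemma}
\begin{proof}
Cut the characteristic vector into blocks of $b=\lceil\frac12\lg(n+1)\rceil$ bits. Keep the numbers of the nonempty blocks on a stack, which takes $\Oh((n/b)\lg(n+1))=\Oh(n)$ bits. An insertion pushes its block if that block was empty. An extraction clears a one in the top block, and pops the block if it becomes empty. The one is located with a table of $2^b$ entries, built in $\Oh(b2^b)\subseteq\Oh(n)$ time and bits.
\end{proof}

\section{Analysis.}
\label{s:analysis}

\subsection{Proof of Correctness.}

In a balanced graph, a trail can only get stuck at its first vertex, since on arriving at any other vertex it has entered that vertex more often than it has left it.

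\begin{lemma}\label{l:rounds}
Every round follows a closed (possibly empty) trail, and the first pass discovers every vertex.
\end{lemma}
\begin{proof}
If the unused edges form a balanced graph before a round, then its trail is closed, and the unused edges remain balanced. The first claim follows by induction.

Each discovered vertex $s$ is picked exactly once. Its round gets stuck at $s$, so by then all edges leaving $s$ have been used and their heads discovered. The final set of discovered vertices thus contains $v_0$ and has no outgoing edge. By strong connectivity it is $[n]$.
\end{proof}

\begin{lemma}\label{l:tree}
After the first pass, every vertex $v\ne v_0$ has a reserved edge, and following reserved edges from $v$ leads to $v_0$.
\end{lemma}
\begin{proof}
Let $\rho(v)\ge1$ be the number of the round that discovers $v$, and put $\rho(v_0)=0$. Round $\rho(v)$ starts and ends at a vertex discovered earlier, so it leaves $v$ after every arrival. Hence $\lst[v]$ is the port of its final departure from $v$. Let $\sigma(v)$ be the time of that departure.

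The head $w$ of the reserved edge lies on the same trail, so $\rho(w)\le\rho(v)$. If equality holds, the trail leaves $w$ again after this arrival, and so $\sigma(w)>\sigma(v)$. Thus $(\rho,-\sigma)$ decreases lexicographically along reserved edges. They therefore contain no cycle, and following them ends at $v_0$, the only vertex without one.
\end{proof}

\begin{theorem}\label{t:correct}
\textsc{Two-Pass-Hierholzer} writes an Eulerian cycle of $G$.
\end{theorem}
\begin{proof}
We repeat the argument of~\cite{AB51}. The second pass takes each port at most once, so it writes a trail. This trail gets stuck at $v_0$ and is therefore closed. Call a vertex \emph{complete} if all its outgoing edges are written; then $v_0$ is complete. Since the trail is closed and $G$ is balanced, all edges entering a complete vertex are written too.

If the reserved edge of $v$ enters a complete vertex, it is thus written. As it is the last edge taken from $v$, the vertex $v$ is complete as well. By Lemma~\ref{l:tree} and induction, all vertices are complete.
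\end{proof}

\subsection{Space and Time Complexity.}

\begin{theorem}\label{t:upper}
Given only the out-arrays of an Eulerian directed multigraph, \textsc{Two-Pass-Hierholzer} writes an Eulerian cycle in port format in $\Oh(m)$ time, using
\[
  \Oh(\Lambda)\subseteq\Oh\bigl(n\lg(2m/n)\bigr)
\]
bits of working memory. Consecutive records are written with constant worst-case delay. No entry is probed more than twice, whatever vertices the probes return.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{t:correct}. Store $\nxt$ and $\lst$ by Lemma~\ref{l:arrays}, the two sets by Lemma~\ref{l:sets}, and $\seen$ as a bit vector. Together with $\Oh(1)$ further words, this takes $\Oh(\Lambda+n+\lg 2m)=\Oh(\Lambda)$ bits by~\eqref{e:lambda}. Initialisation takes $\Oh(\Lambda)\subseteq\Oh(m)$ time.

Every probe at $u$ is preceded by an increment of $\nxt[u]$, which never exceeds $d^+(u)$. Within a pass, different values of $\nxt[u]$ give different ports. Each pass therefore probes each entry at most once, regardless of the answers. Each vertex enters each of the two sets at most once. All steps take constant time, which gives the bounds on total time and on delay.
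\end{proof}

\section{A Matching Lower Bound.}
\label{s:lower}

\subsection{\texorpdfstring{Read-$k$}{Read-k} Algorithms.}

\begin{definition}[Read-$k$]
A deterministic algorithm is \emph{read-$k$} if it probes no out-array entry more than $k$ times, whatever vertices the probes return, even if the answers are inconsistent with each other.
\end{definition}

This is the syntactic restriction of~\cite{BRS93}. It places no limit on running time, degree queries, or access to in-arrays. Our algorithm is read-$2$, and that of~\cite{IPW26} is read-$\Oh(1)$.

Let $N=nd$, and let $\mathcal B\subseteq[n]^N$ be the set of strings in which every symbol occurs exactly $d$ times. In our hard instances, $N$ out-array entries form a string $x\in\mathcal B$, and everything else about the input is fixed.

On such instances, an algorithm is described by a \emph{program}: a directed acyclic graph with one source and one sink. Each node other than the sink probes a position $p\in[N]$ and has one outgoing arc for each of the $n$ answers. Each arc carries a possibly empty sequence of records. A string $x$ determines a path from source to sink, and the output is read along this path.

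For a read-$k$ algorithm with $S$ bits of memory, we take as nodes the sink and the states in which the algorithm, under some sequence of answers, is about to probe $x$. Records written before the first probe are put on the arcs leaving the source. This program has at most $2^{S+\Oh(1)}$ nodes. It is itself \emph{read-$k$}: no path probes a position more than $k$ times.

\subsection{Cutting a Computation into Pieces.}

Fix a read-$k$ program and an integer $r\ge1$, and put
\[
  \theta=\frac{N}{8rk},\qquad L=16rk^2+1 .
\]
For nodes $a$ and $b$, let $X(a,b)$ be the set of positions probed on at least one path from $a$ to $b$, not counting the probe at $b$. In particular, $X(a,a)=\emptyset$.

We cut the path of a string $x$ as follows. Let $a_1$ be the source. Given $a_i$, let $b_i$ be the last node of the path, at or after $a_i$, with $|X(a_i,b_i)|\le\theta$. If $b_i$ is the sink, stop; otherwise let $a_{i+1}$ be its successor on the path. The sequence $(a_1,b_1,a_2,b_2,\dots)$ is the \emph{trace} of $x$, and the subpaths between its consecutive members are the \emph{pieces}.

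The \emph{support} of the piece from $a_i$ to $b_i$ is $X(a_i,b_i)$. The support of the piece from $b_i$ to $a_{i+1}$ is the single position probed at $b_i$. Supports depend only on the trace, and a piece probes only positions in its support. We identify corresponding pieces of strings with the same trace.

\begin{lemma}\label{l:pieces}
A trace has at most $L$ pieces, and each position lies in at most $k$ of their supports.
\end{lemma}
\begin{proof}
Suppose $p$ lies in $k+1$ supports. Replace each of these pieces by a path with the same ends that probes $p$. The resulting path probes $p$ more than $k$ times, a contradiction.

For the same reason, each position lies in at most $k$ of the sets $X(a_i,a_{i+1})$. By the choice of $b_i$, each of these sets has more than $\theta$ elements. There are thus at most $kN/\theta=8rk^2$ of them, and at most $2\cdot8rk^2+1$ pieces.
\end{proof}

\begin{lemma}\label{l:private}
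Let $M$ be an integer with $1\le M\le N/(2(L+1)^k)$. For every trace there are pairwise disjoint sets $P_1,\dots,P_{2r}$ of $M$ positions each, and pairwise disjoint sets $J_1,\dots,J_{2r}$ of pieces, such that $P_j$ meets only the supports of pieces in $J_j$.
\end{lemma}
\begin{proof}
The hypothesis implies $\theta\ge1$, so every support has size at most $\theta$. The \emph{signature} of a position is the set of pieces whose support contains it. By Lemma~\ref{l:pieces}, signatures have size at most $k$, and there are at most $(L+1)^k$ different ones.

We choose the pairs $(P_j,J_j)$ in turn, each $J_j$ being a signature. Discard all positions that lie in an earlier $P_i$ or in the support of a piece in an earlier $J_i$. This removes at most $2rM+2rk\theta\le N/2$ positions. Among the others, some $M$ share a signature. Take these positions as $P_j$ and their signature as $J_j$. By construction, both are disjoint from the earlier choices.
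\end{proof}

\subsection{Creating Unnoticed Imbalances.}

For a string $x$ and a set $P$ of positions, the \emph{histogram} $h(x,P)\in\mathbb Z^n$ counts how often each symbol occurs in $x$ at the positions in $P$.

\begin{lemma}\label{l:twins}
For every $r\ge1$ there is a constant $C$ with the following property. Let $n\ge C$ and $d\ge(2k)^{Ck}$, and consider a read-$k$ program with at most $2^S$ nodes, where $S\le n\lg d/(Ck^2)$. Let $\mathcal B'\subseteq\mathcal B$ contain at least half of $\mathcal B$. Then there are $x,x'\in\mathcal B'$ with the same trace, sets $P_j$ and $J_j$ as in Lemma~\ref{l:private} for this trace, and a vector $t\ne0$, such that $x$ and $x'$ agree outside $P_1\cup\dots\cup P_{2r}$ and
\[
  h(x',P_j)-h(x,P_j)=
  \begin{cases}
    \phantom{-}t&\text{if }j\le r,\\
    -t&\text{if }j>r.
  \end{cases}
\]
\end{lemma}

\begin{proof}
We have $L+1\le18rk^2$ and $d\ge(2k)^{Ck}\ge2^C$. By taking $C$ large in terms of $r$, we may therefore assume that $n\ge10r$, that $S(L+1)\le\frac1{10}n\lg d$, and that
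\begin{equation}\label{e:large}
  d^{0.1}\ge4(L+1)^k,\qquad
  d^{0.1}\ge(17\lg d)^{2r},\qquad
  2r\,2^n e^{-n(\lg d)^2/2}\le d^{-n}.
\end{equation}
Put $D=\lceil d^{0.9}\rceil$ and $M=nD$. By the first inequality in~\eqref{e:large}, Lemma~\ref{l:private} applies to this $M$. All probabilities below refer to a uniformly random string in $[n]^N$. We use Stirling's bounds $\sqrt{2\pi s}\,(s/e)^s\le s!\le e\sqrt s\,(s/e)^s$.

\paragraph{Step 1.} \textit{A popular trace.}
We have $\Pr[\mathcal B]=N!/(d!^{\,n}n^N)\ge(e\sqrt d)^{-n}$. A trace has at most $L+1$ members and can be padded with copies of the sink, so there are at most $2^{S(L+1)}\le d^{0.1n}$ traces. Hence some set $F\subseteq\mathcal B'$ of strings with a common trace satisfies
\begin{equation}\label{e:F}
  \Pr[F]\;\ge\;\tfrac12\,e^{-n}d^{-0.6n}\;\ge\;2\,d^{-0.7n},
\end{equation}
where the last step uses $d^{0.1}\ge4e$. Apply Lemma~\ref{l:private} to this trace, and write $h_j(x)=h(x,P_j)$. Suppose that $F$ contains no pair $x,x'$ as claimed. We will contradict~\eqref{e:F}.

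\paragraph{Step 2.} \textit{Keys determine histograms.}
Let $s_j=1$ for $j\le r$ and $s_j=-1$ for $j>r$. The \emph{key} of $x$ consists of its symbols outside $\bigcup_jP_j$ and the $2r-2$ vectors
\[
  s_jh_j(x)-h_1(x),\qquad 2\le j\le2r-1 .
\]
Let $x,x'\in F$ have the same key, and put $t=h_1(x')-h_1(x)$. Then $h_j(x')-h_j(x)=s_jt$ for all $j<2r$, and these differences sum to $t$. Both strings lie in $\mathcal B$ and agree outside $\bigcup_jP_j$, so all $2r$ differences sum to zero. The last difference is therefore $-t$. Our supposition forces $t=0$. Thus, within $F$, the key determines all of $h_1,\dots,h_{2r}$.

\paragraph{Step 3.} \textit{Few keys are typical.}
Let $\mathbf1$ be the all-ones vector. Call $x$ \emph{typical} if $\|h_j(x)-D\mathbf1\|_1\le n\sqrt D\lg d$ for every $j$. For a fixed $z\in\{-1,1\}^n$, the inner product $\langle z,h_j\rangle$ is a sum of $M$ independent variables in $[-1,1]$, with mean $\langle z,D\mathbf1\rangle$. By Hoeffding's inequality, it exceeds its mean by $\lambda=n\sqrt D\lg d$ with probability at most $e^{-\lambda^2/(2M)}=e^{-n(\lg d)^2/2}$. A union bound over $z$ and $j$, with~\eqref{e:large}, shows that a string is atypical with probability at most $d^{-n}$.

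For typical $x$, the vector $s_jh_j(x)-h_1(x)$ lies within $\ell_1$-distance $\alpha n$ of the fixed integer point $(s_j-1)D\mathbf1$, where $\alpha=2\sqrt D\lg d\ge2$. The number of such integer vectors is at most
\[
  2^n\binom{\lfloor\alpha n\rfloor+n}{n}\le\bigl(2e(\alpha+1)\bigr)^n\le\bigl(17\sqrt D\lg d\bigr)^n .
\]

\paragraph{Step 4.} \textit{Counting.}
The most likely histogram of $M$ uniform symbols is $D\mathbf1$, and its probability is
\[
  \frac{M!}{D!^{\,n}\,n^M}\le e\sqrt{nD}\,(2\pi D)^{-n/2}\le D^{-(n-1)/2}.
\]
Condition on the symbols outside $\bigcup_jP_j$. By Step~3, typical strings then have at most $(17\sqrt D\lg d)^{(2r-2)n}$ different keys. By Step~2, each key allows at most one value of $(h_1,\dots,h_{2r})$ within $F$. The $2r$ histograms are independent, since the $P_j$ are disjoint. Therefore
\begin{align*}
  \Pr[F]&\le d^{-n}+\bigl(17\sqrt D\lg d\bigr)^{(2r-2)n}\,D^{-r(n-1)}\\
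        &= d^{-n}+(17\lg d)^{(2r-2)n}\,D^{\,r-n}\\
        &\le d^{-n}+d^{0.1n}\,d^{-0.81n}\;<\;2\,d^{-0.7n},
\end{align*}
using~\eqref{e:large}, $r\le n/10$, and $D\ge d^{0.9}$. This contradicts~\eqref{e:F}.
\end{proof}

\subsection{Hard Graphs.}

\begin{definition}[$q$-family]
A \emph{$q$-family} consists of Eulerian multigraphs $G_x$, for $x\in\mathcal B$, on a common vertex set $V\supseteq[n]$ with $|V|\le n+1$, together with an output format, such that:
\begin{itemize}
\item $G_x$ consists of some fixed edges and $N$ \emph{variable} edges, where the $p$th variable edge has a fixed tail and port, and has head $x_p$;
\item the rest of the input, including the in-arrays if they are provided, does not depend on $x$;
\item for at least half of all $x\in\mathcal B$, no record is shared by more than $q$ edges of $G_x$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:trade}
For every $q$ there is a constant $C$ such that, for $n\ge C$ and $d\ge(2k)^{Ck}$, every read-$k$ algorithm that writes an Eulerian cycle for each graph of a $q$-family needs at least $n\lg d/(Ck^2)-C\lg n$ bits of working memory.
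\end{lemma}

\begin{proof}
We view multisets of records as integer vectors. For such a vector $Z$, let $\partial Z\in\mathbb Z^V$ give in-degree minus out-degree at each vertex; the map $\partial$ is linear.

At a cost of $\Oh(\lg n)$ bits, let the algorithm remember the first and the last vertex of the walk it has written so far. On inputs from $\mathcal B$, the current node of the program then determines $\partial$ of the output so far. Consequently,
\begin{equation}\label{e:boundary}
  \text{$\partial$ of the output of a piece is determined by the two end nodes of the piece.}
\end{equation}

Suppose that the algorithm uses less memory than claimed. Let $r=2q+1$, and let $\mathcal B'$ be the set of strings for which no record is shared by more than $q$ edges. For $C$ large enough, Lemma~\ref{l:twins} applies and gives $x,x'\in\mathcal B'$, sets $P_j$ and $J_j$, and $t\ne0$.

Let $O_j$ and $O'_j$ be the multisets of records written by the pieces in $J_j$ on $x$ and on $x'$, respectively. Let $E_j$ and $E'_j$ be the multisets of records of the variable edges at the positions $P_j$ in $G_x$ and in $G_{x'}$. Put
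\[
  \delta_j=(O'_j-O_j)-(E'_j-E_j).
\]
We will show that $\delta_1=0$ and that $\partial\delta_1\ne0$.

\paragraph{Step 1.} \textit{All partners make the same trade.}
Fix $i\le r<j$, and let $y$ agree with $x'$ on $P_i\cup P_j$ and with $x$ elsewhere. The histogram changes $t$ and $-t$ cancel, so $y\in\mathcal B$.

The support of a piece in $J_i\cup J_j$ avoids every $P_l$ with $l\notin\{i,j\}$, so $y$ agrees with $x'$ on it. The support of any other piece avoids $P_i\cup P_j$, so $y$ agrees with $x$ on it. Since $x$ and $x'$ have the same trace, induction along the trace shows that the path of $y$ follows that of $x'$ on the pieces in $J_i\cup J_j$, and that of $x$ on all others.

The output on $y$ minus the output on $x$ is thus $(O'_i-O_i)+(O'_j-O_j)$. The algorithm is correct on both inputs, so this equals the difference of the two edge multisets, which is $(E'_i-E_i)+(E'_j-E_j)$. Hence $\delta_i+\delta_j=0$. As $i$ and $j$ were arbitrary,
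\[
  \delta_1=\dots=\delta_r=-\delta_{r+1}=\dots=-\delta_{2r}.
\]

\paragraph{Step 2.} \textit{The trade is empty.}
Suppose $\delta_1(f)\ne0$ for some record $f$. By Step~1, $\delta_j(f)<0$ for $r$ indices $j$, and for each of them $O_j(f)+E'_j(f)\ge1$. On the other hand, the $J_j$ are disjoint and $x\in\mathcal B'$, so $\sum_jO_j(f)\le q$. Likewise, the $P_j$ are disjoint and $x'\in\mathcal B'$, so $\sum_jE'_j(f)\le q$. This gives $r\le2q$, which is false. Hence $\delta_1=0$.

\paragraph{Step 3.} \textit{A trade is needed.}
By~\eqref{e:boundary}, $\partial O'_1=\partial O_1$. The edges in $E'_1$ and $E_1$ have the same tails, and the histograms of their heads differ by $t$. So $\partial(E'_1-E_1)=t$, extended by zero outside $[n]$. Hence $\partial\delta_1=-t\ne0$, contradicting Step~2.
\end{proof}

\begin{theorem}\label{t:lower}
In each of the following settings there is a constant $C$ such that, for all $k\ge1$, $n\ge C$, and $d\ge(2k)^{Ck}$, every read-$k$ algorithm that writes Eulerian cycles of directed multigraphs needs at least
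\[
  \frac{n\lg d}{Ck^2}-C\lg n
\]
bits of working memory.
\begin{enumerate}
\item[(a)] The graphs have $n+1$ vertices and $m=2nd$ edges, both out- and in-arrays are given, and the output is in port format.
\item[(b)] The graphs have $n$ vertices and $m=n(d+1)$ edges, where $d\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, only out-arrays are given, and the output is in pair format. Here $C$ depends on $\varepsilon$.
\end{enumerate}
For fixed $k$ and sufficiently large $d$, the bound is $\Omega(n\lg(m/n))$, matching Theorem~\ref{t:upper}.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:trade}, it suffices to give a $q$-family with constant $q$ in each setting.

(a) Add a hub vertex to $[n]$. The out-array of the hub is $x$, and every $v\in[n]$ has $d$ parallel edges to the hub. For $x\in\mathcal B$ this graph is Eulerian. The in-array of $v$ consists of $d$ copies of the hub, and we give the in-array of the hub in sorted order, so neither depends on $x$. Distinct edges have distinct records in port format. This is a $1$-family.

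(b) Give each vertex of $[n]$ exactly $d$ variable outgoing edges, and add the fixed cycle $1\to2\to\dots\to n\to1$. For $x\in\mathcal B$ this graph is Eulerian. Let $q=\lceil3/\varepsilon\rceil$, and choose $x$ uniformly from $\mathcal B$. Any $q$ given positions all hold a given symbol with probability at most $n^{-q}$, because $(d-i)/(N-i)\le1/n$ for $0\le i\le d$. So the probability that some $q$ variable edges share both tail and head is at most
\[
  n^2d^{\,q}n^{-q}\le n^{2-\varepsilon q}\le1/n\le1/2 .
\]
Otherwise, each record is shared by at most $q-1$ variable edges and one fixed edge. This is a $q$-family.
\end{proof}

\begin{remark}
In both settings, $\Oh(n)$ bits can suffice only if $k=\Omega(\sqrt{\lg(m/n)})$. Some dependence on $k$ is unavoidable for the graphs in~(a): scanning the hub's array $k$ times, and serving $\lceil n/k\rceil$ vertices in each scan, takes $\Oh((n/k)\lg d+\lg m)$ bits.
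\end{remark}

\section{Conclusion.}

Two passes over the out-arrays and $\Oh(n\lg(2m/n))$ bits suffice to write an Eulerian cycle of a directed multigraph in linear time. No constant number of reads per entry allows the same task to be done in asymptotically less space, once the average degree exceeds a constant.

The lower bound has two limitations. First, it covers deterministic read-$k$ algorithms in the syntactic sense; we have not proved it for all linear-time algorithms. Second, it does not cover the combination of in-arrays with output in pair format, which is the combination used in~\cite{IPW26}. Theorem~\ref{t:upper} improves the known bound there too, but we do not know whether it is optimal there. We also leave open whether $\Oh(n\lg(2m/n))$ bits and linear time suffice for undirected multigraphs given as unsorted adjacency arrays.

\end{document}
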